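\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of Benign Overfitting for \\ Linear Regression with Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

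\begin{abstract}
We revisit the theorem of Tsuda and Imaizumi that the ridgeless estimator can overfit benignly when Gaussian covariates are correlated with the noise. The original proof passes through two Gaussian minimax comparisons. We give a proof of about two pages whose only cited tool is the tail bound for a weighted chi-square variable. One rotation of the sample yields an exact formula for the difference between the ridgeless estimator and a population ridge parameter, and four scalar estimates control this formula. The argument recovers the finite-sample bound with leading constant one and a smaller remainder, and it treats orthogonal and non-orthogonal covariance matrices together. Under the usual basic condition, it also removes the restriction on the correlation in the orthogonal case, and gives a necessary and sufficient condition for consistency in the non-orthogonal case.
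\end{abstract}

\maketitle

\section{Introduction}

Let $n$ observations follow the linear model
\begin{align*}
    Y_i=\langle X_i,\theta_0\rangle+\xi_i,\qquad \omega:=\Ep[X_i\xi_i],\qquad i=1,\dots,n,
\end{align*}
in which the covariate $X_i\in\R^p$ and the noise $\xi_i$ are jointly Gaussian and $\omega$ may be nonzero. The dimension $p$ exceeds $n$, and no sparsity is imposed on $\theta_0$. The question is whether the \textit{ridgeless estimator}, the interpolator of smallest Euclidean norm, recovers the part of the signal that is explained by an \textit{instrumental variable}.

For exogenous noise, the consistency of this estimator is known as \textit{benign overfitting}, and two lines of proof are standard. \citet{bartlett2020} and \citet{tsigler2023} bound its bias and variance through eigenvalue estimates for random Gram matrices. \citet{koehler2021} use Gaussian minimax theorems \citep{gordon1988,thrampoulidis2015} twice, first to bound the risk of all interpolators in a ball and then to find a ball containing an interpolator. \citet{zhou2022} extend the second method to misspecified models. More recently, \citet{barzilai2026} reach general norms and sub-Gaussian covariates by convex duality, with independent noise.

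Correlated noise was treated by \citet{tsuda2024}, whom we cite as TI, with statement numbers taken from the arXiv version. Their main theorem bounds the projected error, independently of $p$, when the instrumental and latent parts of the covariate have orthogonal covariance matrices. They deduce sufficient conditions for consistency and handle the non-orthogonal case by a separate, longer analysis. Their proof follows the second line above. It needs an extension of the convex Gaussian minimax theorem, truncation arguments for Lagrange multipliers, and the analysis of two auxiliary optimization problems.

This paper derives these results from one elementary argument. We obtain the following. (i) The main bound of TI holds with a smaller remainder (Theorem \ref{thm:bound}). (ii) In the orthogonal case, their basic condition alone implies consistency (Theorem \ref{thm:orth}). (iii) In the non-orthogonal case, their three additional conditions can be replaced by a single one, which is also necessary under the basic condition (Theorem \ref{thm:nonorth}).

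Technically, we compare the estimator with a deterministic ridge parameter. We rotate the sample so that the residual of this parameter sits in a single observation, after which the interpolation equations can be solved in one line. The rest is chi-square concentration, together with a lemma on the kernel of a Gaussian matrix that we prove by Markov's and Jensen's inequalities. No Gaussian comparison inequality, minimax duality, covering argument, or matrix concentration theorem is invoked.

Several ingredients come from earlier work. The principle that directions of small variance act as a ridge penalty is well established \citep{bartlett2021,hastie2022,tsigler2023}, and \citet{han2023} and \citet{cheng2024} give precise versions for independent noise. Rotating a Gaussian vector onto a coordinate axis is the first step of the classical bidiagonal reduction \citep{silverstein1985}. The kernel lemma is a form of the low $M^*$ estimate \citep{pajor1986,gordon1988}, and the quantity it controls was used for interpolators by \citet{zhou2020}. Its proof adapts the PAC-Bayesian smoothing method of \citet{audibert2011}, \citet{oliveira2016}, and \citet{mourtada2022}. Our contribution is the way these are combined, through the identity \eqref{eq:identity}.

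\subsection{Notation}
The symbols $\|\cdot\|_2$, $\|\cdot\|_{\op}$, and $\|\cdot\|_F$ stand for the Euclidean, operator, and Frobenius norms, and $A^+$ is the Moore--Penrose inverse. We write $A\preceq A'$ if $A'-A$ is positive semidefinite, and $\|v\|_A^2:=v^\top Av$ for $A\succeq0$. The relation $a\lesssim a'$ hides an absolute constant.

\subsection{Paper Organization}
Section \ref{sec:prelim} fixes the model. Sections \ref{sec:orth} and \ref{sec:nonorth} state the results with and without orthogonality. Section \ref{sec:outline} explains the argument, and Section \ref{sec:discussion} discusses its scope. Complete proofs are in the appendix.

\section{Preliminary}\label{sec:prelim}

\subsection{Setting}
We work in the model of TI. The triples $(X_i,Z_i,Y_i)$ are i.i.d.\ and centered, with
\begin{align*}
    Y_i=\langle X_i,\theta_0\rangle+\xi_i,\qquad X_i=\Pi_0Z_i+u_i,\qquad \Ep[u_i|Z_i]=0,\qquad \Ep[\xi_i|Z_i]=0.
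\end{align*}
Let $\Sigma_x$, $\Xi_z$, and $\Sigma_u$ be the covariance matrices of $X_i$, $\Pi_0Z_i$, and $u_i$, with $\Xi_z\neq0$, and let $\sigma^2:=\Ep[\xi_i^2]$. In asymptotic statements $\sigma$ is fixed, while the other parameters may depend on $n$.

\begin{assumption}[Gaussianity]\label{asmp:gauss}
The vector $(X_i,\xi_i)$ is Gaussian.
\end{assumption}

This is Assumption 1 of TI, in the joint form used in their Section 6.1.

The moment conditions give $\Sigma_x=\Xi_z+\Sigma_u$ and $\omega=\Ep[u_i\xi_i]$. Since $u_i$ lies in the range of $\Sigma_u$ almost surely, so does $\omega$. Hence $b:=\Sigma_u^+\omega$ satisfies
\begin{align*}
    \Sigma_ub=\omega,\qquad \tilde\sigma^2:=\sigma^2-\|\omega\|_{\Sigma_u^+}^2=\Ep[(\xi_i-\langle u_i,b\rangle)^2]\in[0,\sigma^2].
\end{align*}

\subsection{Estimator and Error Measure}
Put $\bX:=(X_1,\dots,X_n)^\top$ and $\bY:=(Y_1,\dots,Y_n)^\top$. The ridgeless estimator is
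\begin{align*}
    \hat\theta:=\bX^\top(\bX\bX^\top)^+\bY=\bX^+\bY.
\end{align*}
Following TI, we evaluate it by the projected residual mean squared error (projected RMSE), which equals $\|\hat\theta-\theta_0\|_{\Xi_z}^2$.

The bounds involve the effective rank $R(\Xi_z):=\tr(\Xi_z)^2/\tr(\Xi_z^2)$ and, for $\delta\in(0,1/2]$, the quantities
\begin{align*}
    T:=\tr(\Xi_z),\qquad \kappa:=\frac Tn,\qquad J:=\rank(\Sigma_u),\qquad
    \varepsilon:=\frac{J+\log(1/\delta)}{n}+\frac{n}{R(\Xi_z)}.
\end{align*}

\section{Error Analysis: Orthogonal Case}\label{sec:orth}

\subsection{Orthogonality Assumption}
The results of this section use the following consequence of Assumption 2 of TI.

\begin{assumption}[Orthogonality]\label{asmp:orth}
$\Xi_z\Sigma_u=0$.
\end{assumption}

\subsection{Result 1: Finite-Sample Bound}
Our first result contains the main theorem of TI.

\begin{theorem}[Projected-RMSE bound]\label{thm:bound}
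There is an absolute constant $C\ge1$ with the following property. Suppose that Assumptions \ref{asmp:gauss} and \ref{asmp:orth} hold, $\delta\in(0,1/2]$, and $C\varepsilon\le1$. Put
\begin{align*}
    B:=(\|\theta_0\|_2+\|\Sigma_u^+\omega\|_2)\sqrt{\frac{\tr(\Xi_z)}{n}}.
\end{align*}
Then, with probability at least $1-\delta$,
\begin{align}\label{eq:bound}
    \|\hat\theta-\theta_0\|_{\Xi_z}^2\le\tfrac12B^2+C\varepsilon(\tilde\sigma^2+B^2)\le(1+C\varepsilon)(\tilde\sigma+B)^2-\tilde\sigma^2.
\end{align}
\end{theorem}

\begin{remark}[Comparison with the original bound]
Theorem 1 of TI, as stated and proved in their Appendix E, gives the bound $(1+\gamma)(1+\varepsilon')(\tilde\sigma+B)^2-\tilde\sigma^2$ for an explicit $\gamma\ge0$ and some
\begin{align*}
    \varepsilon'\lesssim\sqrt{\frac Jn}+\sqrt{\frac{\log(1/\delta)}{n}}+\sqrt{\frac{\|\Xi_z\|_{\op}\log(1/\delta)}{T}}+\frac{n\log(1/\delta)}{R(\Xi_z)}.
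\end{align*}
It assumes $\gamma,\varepsilon'\le1$ and $R(\Xi_z)\gtrsim\log(1/\delta)^2$. Take $\varepsilon'$ to be $2C$ times the sum above. If $\varepsilon'\le1$, then every summand is at most one, so $C\varepsilon\le\varepsilon'$. Thus \eqref{eq:bound} implies their bound, even with $\gamma=0$ and without the last hypothesis.
\end{remark}

\begin{remark}[The abbreviated form]
Section 3 of TI abbreviates the bound to a constant multiple of $\max\{1,\tilde\sigma\}(B+B^2)$. This leaves out the remainder proportional to $\tilde\sigma^2$, which appears both in their appendix and in \eqref{eq:bound}. Such a remainder is needed. Fix a large $n$ and take $p=n^2+1$, $\theta_0=0$, $\Sigma_x=I$, $\Sigma_u=\diag(1,0,\dots,0)$, and $\xi_i=\rho X_{i1}+\sqrt{1-\rho^2}\,\xi_i'$ with independent standard normal $\xi_i'$. As $\rho\to0$ we have $B\to0$, whereas the error tends to $\|\bX^+\xi'\|_{\Xi_z}^2$, which is positive almost surely. We therefore take the appendix version as the precise statement of their theorem.
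\end{remark}

\begin{remark}[Reduction to independent noise]
Under Assumption \ref{asmp:orth}, the variable $\xi_i-\langle X_i,b\rangle$ is independent of $X_i$ and has variance $\tilde\sigma^2$. A bound of the original form therefore also follows by applying Theorem 3 of \citet{koehler2021} to the parameter $\theta_0+b$. That route leaves both minimax comparisons inside the cited theorem, and we do not use it.
\end{remark}

\subsection{Result 2: Consistency}
We recall the asymptotic regime of TI.

\begin{definition}[Basic condition]
As $n\to\infty$, each of $J/n$, $n/R(\Xi_z)$, and $\kappa\|\theta_0\|_2^2$ tends to zero.
\end{definition}

\begin{theorem}[Consistency]\label{thm:orth}
Under Assumptions \ref{asmp:gauss} and \ref{asmp:orth} and the basic condition, $\|\hat\theta-\theta_0\|_{\Xi_z}^2\to0$ in probability.
\end{theorem}

Theorem 2 of TI reaches this conclusion under the further condition $\kappa\|\Sigma_u^+\omega\|_2^2\to0$. The condition can be dropped because the bias caused by $\omega$ stays in the range of $\Sigma_u$, where the seminorm $\|\cdot\|_{\Xi_z}$ vanishes.

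\section{Error Analysis: Non-Orthogonal Case}\label{sec:nonorth}

Without Assumption \ref{asmp:orth}, the bias caused by $\omega$ can affect the projected RMSE. It is described by the vector
\begin{align*}
    b_\kappa:=(\Sigma_x+\kappa I)^{-1}\omega.
\end{align*}

\begin{theorem}[Consistency: non-orthogonal case]\label{thm:nonorth}
Under Assumption \ref{asmp:gauss} and the basic condition,
\begin{align*}
    \|\hat\theta-\theta_0\|_{\Xi_z}-\|b_\kappa\|_{\Xi_z}\to0\quad\text{in probability}.
\end{align*}
In particular, the projected RMSE tends to zero in probability if and only if $\|b_\kappa\|_{\Xi_z}\to0$. Moreover,
\begin{align}\label{eq:bkappa}
    \|b_\kappa\|_{\Xi_z}^2\le\kappa\|\Sigma_u^+\omega\|_2^2+\omega^\top\Sigma_u^+\Xi_z\Sigma_u^+\omega.
\end{align}
\end{theorem}

Theorem 5 of TI adds three conditions to the basic one. Since $\tilde\sigma\le\sigma$, the first and third make the two terms on the right of \eqref{eq:bkappa} tend to zero, so their theorem follows. The second, which restricts $\tr(\Sigma_u\Xi_z)$, is not required.

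\subsection{Example}
Both outcomes in Theorem \ref{thm:nonorth} occur.

\begin{example}
Let $p=n^2+1$, $\theta_0=0$, $\sigma=1$, $\lambda\in(0,1]$, and fix $\rho\in(0,1)$. Set
\begin{align*}
    \Sigma_u=\diag(\lambda,0,\dots,0),\quad \Xi_z=\diag(\lambda,n^{-5/4},\dots,n^{-5/4}),\quad \omega=(\rho\sqrt\lambda,0,\dots,0)^\top.
\end{align*}
Then $R(\Xi_z)\ge n^{3/2}/2$, so the basic condition holds. We have $\kappa=n^{-1/4}+\lambda/n$ and $\|b_\kappa\|_{\Xi_z}=\rho\lambda/(2\lambda+\kappa)$. For $\lambda=1$, the projected RMSE tends to $\rho^2/4$. For $\lambda=1/n$ it tends to zero, although neither term on the right of \eqref{eq:bkappa} does.
\end{example}

\section{Proof Outline}\label{sec:outline}

\subsection{Approach with a Population Ridge Parameter}
Let $L(\theta):=\Ep[(Y_1-\langle X_1,\theta\rangle)^2]$, and define
\begin{align*}
    \theta_\kappa:=\argmin_{\theta\in\R^p}\{L(\theta)+\kappa\|\theta\|_2^2\},\qquad V:=L(\theta_\kappa)+\kappa\|\theta_\kappa\|_2^2.
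\end{align*}
Theorems \ref{thm:bound}--\ref{thm:nonorth} follow from the next statement by a few lines of linear algebra.

\begin{theorem}[Ridge approximation]\label{thm:ridge}
There is an absolute constant $C_0\ge1$ with the following property. Let $(X_i,Y_i)$ be i.i.d.\ centered Gaussian vectors, and let $\Sigma_x=\Xi_z+\Sigma_u$ be any splitting into positive semidefinite matrices with $\Xi_z\ne0$. If $\delta\in(0,1/2]$ and $C_0\varepsilon\le1$, then, with probability at least $1-\delta$,
\begin{align*}
    \|\hat\theta-\theta_\kappa\|_{\Sigma_x}^2\le C_0\varepsilon V.
\end{align*}
\end{theorem}

\subsection{Step (i): Rotate the Sample}
The estimator is unchanged when $\bX$ and $\bY$ are multiplied by the same orthogonal matrix. We choose this matrix so that $\theta_\kappa$ fits the last $n-1$ observations exactly. The error then lies in the kernel of an $(n-1)\times p$ Gaussian matrix, and one scalar equation determines it.

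\subsection{Step (ii): Bound the Covariance on the Kernel}
On this kernel, $\Sigma_x$ has operator norm at most a constant times $\kappa$, however large $\Sigma_u$ is. This follows from the next lemma, which is the only uniform estimate in the proof. Its constants need not be sharp, because they affect only $C_0$.

\begin{lemma}[Kernel bound]\label{lem:kernel}
Let $\bG$ have $m$ independent $N(0,S)$ rows, and let $Q$ be a positive definite matrix with $\tr(Q^{-1}S)\le1/20$. If $0<t\le m/20$, then, with probability at least $1-3\exp(-t)$,
\begin{align*}
    m\|v\|_S^2\le8\|v\|_Q^2\qquad\text{for all }v\in\ker\bG.
\end{align*}
\end{lemma}

\subsection{Step (iii): Estimate Four Scalars}
Given the last $n-1$ rows, the error is controlled by four weighted chi-square variables. The choice $\kappa=T/n$ makes two of them cancel to first order, and the other two are small.

\section{Discussion and Conclusion}\label{sec:discussion}

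For Gaussian data and small $\varepsilon$, the ridgeless estimator is close to the population ridge parameter with penalty $\tr(\Xi_z)/n$. The proof of this fact makes no distinction between exogenous and endogenous noise, or between orthogonal and non-orthogonal splittings. These distinctions matter only for the deterministic bias $\theta_\kappa-\theta_0$.

The argument relies on Gaussianity and on the linearity of $\hat\theta$ in $\bY$. It does not cover the extension to general norms in Section 5 of TI, and it does not bound all interpolators in a ball, as the minimax method does. We have not tried to optimize the absolute constants.

\appendix

\section{Supporting Inequality}

This appendix and the next three give the full proofs. The one result that we quote is the following.

\begin{lemma}[Lemma 1 of \citealp{laurent2000}]\label{lem:chi}
Let $g\sim N(0,M)$ and $t>0$. With probability at least $1-2\exp(-t)$,
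\begin{align*}
    \bigl|\|g\|_2^2-\tr M\bigr|\le2\sqrt t\,\|M\|_F+2t\|M\|_{\op}.
\end{align*}
\end{lemma}

Since $\|M\|_F^2\le\|M\|_{\op}\tr M$, on the same event we have
\begin{align}\label{eq:chi}
    \|g\|_2^2\le2\tr M+3t\|M\|_{\op}.
\end{align}

\section{Proof of the Kernel Bound}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Define
\begin{align*}
    f(w):=\frac m2\log(1+\|w\|_S^2)-\frac12\|\bG w\|_2^2.
\end{align*}
For fixed $w$ we have $\bG w\sim N(0,\|w\|_S^2I_m)$, so $\Ep_{\bG}\exp f(w)=1$. Now let $w\sim N(0,Q^{-1})$ be independent of $\bG$. With probability at least $1-3\exp(-t)$ over $\bG$,
\begin{align*}
    \log\Ep_w\exp f(w)\le t\le\frac m{20},\qquad \Ep_w\|\bG w\|_2^2=\|\bG Q^{-1/2}\|_F^2\le\frac{3m}{20}.
\end{align*}
The first bound follows from Fubini's theorem and Markov's inequality. The second is \eqref{eq:chi} for the entries of $\bG Q^{-1/2}$, whose covariance matrix has trace at most $m/20$ and operator norm at most $1/20$.

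Fix such a $\bG$. By homogeneity, it suffices to consider $v\in\ker\bG$ with $\|v\|_S^2=2$. Then $\bG(w+v)=\bG w$. Also, $\|w+v\|_S^2\ge2$ whenever $w^\top Sv\ge0$, which has probability at least $1/2$. Shifting the Gaussian density by $v$ and applying Jensen's inequality, we get
\begin{align*}
    \frac m{20}\ge\log\Ep_w\exp f(w)
    &=\log\Ep_w\exp\Bigl(f(w+v)-w^\top Qv-\tfrac12\|v\|_Q^2\Bigr)\\
    &\ge\Ep_wf(w+v)-\tfrac12\|v\|_Q^2
    \ge\frac m4\log3-\frac{3m}{40}-\tfrac12\|v\|_Q^2.
\end{align*}
As $\log3>1$, this gives $\|v\|_Q^2\ge m/4=m\|v\|_S^2/8$.
\end{proof}

\section{Proof of the Ridge Approximation}

\begin{proof}[Proof of Theorem \ref{thm:ridge}]
By taking $C_0$ large, we may assume that $\varepsilon$ is below any given absolute constant. The constants hidden in $\lesssim$ do not depend on $C_0$. Put $t:=\log(22/\delta)$, so that $1\le t\le6n\varepsilon$. Since $\rank(\Sigma_x)\ge\rank(\Xi_z)\ge R(\Xi_z)\ge n$, the matrix $\bX$ has rank $n$ almost surely.

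If $V=0$, then $\hat\theta=\theta_\kappa=0$. Otherwise, we rescale $\bY$ so that $V=1$. To give the residual unit variance, let $\zeta\sim N(0,\kappa\|\theta_\kappa\|_2^2I_n)$ be independent of the data, and put
\begin{align*}
    \be:=\bY+\zeta-\bX\theta_\kappa\sim N(0,I_n),\qquad \Delta:=\bX^+(\bX\theta_\kappa+\be)-\theta_\kappa.
\end{align*}
The vector $\hat\theta-\theta_\kappa$ is the average of the two vectors $\bX^+(\bY\pm\zeta)-\theta_\kappa$, each distributed as $\Delta$. It therefore suffices to show that $\|\Delta\|_{\Sigma_x}\lesssim\sqrt\varepsilon$ with probability at least $1-\delta/2$.

\smallskip
\textit{Step (i): Rotation.}
Put $c:=\kappa\theta_\kappa$, so that $\|c\|_2^2\le\kappa V=\kappa$. The first-order condition for $\theta_\kappa$ says that $\Ep[X_i\be_i]=c$. By Gaussianity, the matrix $\bX-\be c^\top$ is independent of $\be$, and its rows are i.i.d.\ $N(0,S)$ with $S:=\Sigma_x-cc^\top$.

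Multiply $\bX$ and $\be$ on the left by an orthogonal matrix, depending only on $\be$, that maps $\be$ to $(\chi,0,\dots,0)^\top$, where $\chi:=\|\be\|_2>0$. This changes neither $\Delta$ nor the conditional law of $\bX-\be c^\top$. After the rotation,
\begin{align*}
    \bX=\begin{pmatrix}(\chi c+g)^\top\\ \bG\end{pmatrix},\qquad \bX\Delta=\begin{pmatrix}\chi\\0\end{pmatrix},
\end{align*}
where $g$ and the $n-1$ rows of $\bG$ are i.i.d.\ $N(0,S)$ and independent of $\chi$.

Let $P$ be the orthogonal projection onto $\ker\bG$, and put $h:=Pg$ and $z:=\chi Pc+h$. The equation for $\bX\Delta$ gives $P\Delta=\Delta$ and $\langle z,\Delta\rangle=\chi$, so $z\ne0$. The vector $\Delta+\theta_\kappa$ lies in the row space of $\bX$, which $P$ maps onto the line spanned by $z$. Hence $\kappa\chi\Delta-h=\kappa\chi P(\Delta+\theta_\kappa)-z$ is a multiple of $z$. Taking the inner product with $z$ identifies the multiple:
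\begin{align}\label{eq:identity}
    \kappa\chi\Delta=h+\frac{D}{\|z\|_2^2}\,z,\qquad D:=\kappa\chi^2-\|h\|_2^2-\chi\langle c,h\rangle.
\end{align}

\smallskip
\textit{Step (ii): The covariance on the kernel.}
The matrix $Q:=40(J\Sigma_u+TI)$ satisfies
\begin{align*}
    \tr(Q^{-1}S)\le\tr(Q^{-1}\Sigma_u)+\tr(Q^{-1}\Xi_z)\le\tfrac1{40}+\tfrac1{40}.
\end{align*}
For small $\varepsilon$, the number $m:=n-1$ satisfies $m\ge n/2$ and $t\le m/20$. By Lemma \ref{lem:kernel}, with probability at least $1-3\exp(-t)$, every $v\in\ker\bG$ satisfies
\begin{align*}
    \|v\|_{\Sigma_x}^2=\|v\|_S^2+\langle c,v\rangle^2\le\frac{640J}{n}\|v\|_{\Sigma_x}^2+641\kappa\|v\|_2^2.
\end{align*}
Fix such a $\bG$ and put $K:=P\Sigma_xP=P\Xi_zP+P\Sigma_uP$. Since $J/n\le\varepsilon$ is small, we obtain $\|K\|_{\op}\lesssim\kappa$. The matrix $P\Sigma_uP\preceq K$ has rank at most $J$, the projection $I-P$ has rank at most $n$, and $\|\Xi_z\|_F=T/\sqrt{R(\Xi_z)}\le\kappa\sqrt{n\varepsilon}$. Therefore
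\begin{align*}
    \|K\|_F&\le\|\Xi_z\|_F+\sqrt J\,\|K\|_{\op}\lesssim\kappa\sqrt{n\varepsilon},\\
    |\tr K-T|&\le\tr((I-P)\Xi_z)+\tr(P\Sigma_uP)\le\sqrt n\,\|\Xi_z\|_F+J\|K\|_{\op}\lesssim T\sqrt\varepsilon.
\end{align*}

\smallskip
\textit{Step (iii): Four scalar estimates.}
Given $\bG$, the vector $h$ is centered Gaussian with covariance $PSP\preceq K$, and $\tr K-\tr(PSP)=\|Pc\|_2^2\le\kappa\lesssim T\varepsilon$. The variance of $\langle c,h\rangle$ is at most $\|K\|_{\op}\|c\|_2^2\lesssim\kappa^2$. The vector $K^{1/2}h$ has Euclidean norm $\|h\|_{\Sigma_x}$ and covariance at most $K^2$. Apply Lemma \ref{lem:chi} to the unrotated $\be$ and to $h$, and apply \eqref{eq:chi} to $\langle c,h\rangle$ and $K^{1/2}h$. Since $1\le t\le6n\varepsilon$ and $T=\kappa n$, with probability at least $1-8\exp(-t)$,
\begin{align*}
    |\kappa\chi^2-T|&\lesssim T\sqrt\varepsilon, & \bigl|\|h\|_2^2-T\bigr|&\lesssim T\sqrt\varepsilon,\\
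    |\langle c,h\rangle|&\lesssim\kappa\sqrt{n\varepsilon}, & \|h\|_{\Sigma_x}&\lesssim\kappa\sqrt{n\varepsilon}.
\end{align*}
For small $\varepsilon$, it follows that $n/2\le\chi^2\le2n$ and $\chi|\langle c,h\rangle|\lesssim T\sqrt\varepsilon$. Hence
\begin{align*}
    |D|\lesssim T\sqrt\varepsilon,\qquad \|z\|_2^2\ge\|h\|_2^2+2\chi\langle c,h\rangle\ge T/2.
\end{align*}
As $z=Pz$, we have $\|z\|_{\Sigma_x}\le\|K\|_{\op}^{1/2}\|z\|_2$. The identity \eqref{eq:identity} now yields
\begin{align*}
    \kappa\chi\|\Delta\|_{\Sigma_x}\le\|h\|_{\Sigma_x}+\|K\|_{\op}^{1/2}\frac{|D|}{\|z\|_2}\lesssim\kappa\sqrt{n\varepsilon}+\sqrt{\kappa T\varepsilon}=2\kappa\sqrt{n\varepsilon}.
\end{align*}
Thus $\|\Delta\|_{\Sigma_x}\lesssim\sqrt\varepsilon$ outside an event of probability at most $11\exp(-t)=\delta/2$.
\end{proof}

\section{Proof of Benign Overfitting}

It remains to compute the bias of $\theta_\kappa$. Expanding the square and using $\omega=\Sigma_ub$, we find for every $a\in\R^p$ that
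\begin{align}\label{eq:loss}
    L(\theta_0+a)=\sigma^2-2\langle\omega,a\rangle+\|a\|_{\Sigma_x}^2=\tilde\sigma^2+\|a-b\|_{\Sigma_u}^2+\|a\|_{\Xi_z}^2.
\end{align}
The first expression gives $\theta_\kappa-\theta_0=b_\kappa-\kappa(\Sigma_x+\kappa I)^{-1}\theta_0$. The last term has $\Sigma_x$-seminorm at most $\frac12\sqrt\kappa\,\|\theta_0\|_2$, because $\kappa^2\lambda/(\lambda+\kappa)^2\le\kappa/4$ for all $\lambda\ge0$. Hence, on the event of Theorem \ref{thm:ridge},
\begin{align}\label{eq:master}
    \|\hat\theta-\theta_0-b_\kappa\|_{\Xi_z}\le\|\hat\theta-\theta_0-b_\kappa\|_{\Sigma_x}\le\tfrac12\sqrt\kappa\,\|\theta_0\|_2+\sqrt{C_0\varepsilon V}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Assumption \ref{asmp:orth}, the range of $\Sigma_u$ is annihilated by $\Xi_z$ and is mapped onto itself by $\Sigma_x+\kappa I$. It contains $\omega$ and $b$, so $\Xi_zb_\kappa=\Xi_zb=0$. By \eqref{eq:loss},
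\begin{align*}
    V\le L(\theta_0+b)+\kappa\|\theta_0+b\|_2^2\le\tilde\sigma^2+B^2.
\end{align*}
Squaring \eqref{eq:master} gives the first inequality in \eqref{eq:bound} with $C:=2C_0$. The second follows from $\tilde\sigma^2+B^2\le(\tilde\sigma+B)^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:orth} and \ref{thm:nonorth}]
We always have $V\le L(\theta_0)+\kappa\|\theta_0\|_2^2=\sigma^2+\kappa\|\theta_0\|_2^2$. Under the basic condition, $\varepsilon\to0$ for each fixed $\delta$, so the right side of \eqref{eq:master} tends to zero. The triangle inequality gives the convergence in Theorem \ref{thm:nonorth}. Theorem \ref{thm:orth} follows, since $\Xi_zb_\kappa=0$ under Assumption \ref{asmp:orth}.

Finally, \eqref{eq:loss} shows that $b_\kappa$ minimizes $a\mapsto\|a-b\|_{\Sigma_u}^2+\|a\|_{\Xi_z}^2+\kappa\|a\|_2^2$. Comparing with $a=b$ gives $\|b_\kappa\|_{\Xi_z}^2\le\kappa\|b\|_2^2+\|b\|_{\Xi_z}^2$, which is \eqref{eq:bkappa}.
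\end{proof}

\end{document}
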